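\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\Hw}{\mathcal{H}}

\begin{document}

\title{Rational maps with integer multipliers at cycles of bounded period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we show that for each $d \geq 2$ there is an integer $N$ such that a rational map of degree $d$ with integer multipliers at all cycles of period at most $N$ is a power map, a Chebyshev map or a Latt\`{e}s map. The same holds for algebraic multipliers of bounded degree whose denominators have a bounded number of prime factors. This extends to all degrees a theorem of Huguin on quadratic maps. For multipliers in a number field of bounded degree, we also show that the Bombieri--Lang conjecture allows one to drop the condition on denominators.
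\end{abstract}

\maketitle

\section{Introduction}

Let $f \colon \Chat \rightarrow \Chat$ be a rational map of degree $d \geq 2$. A point $z_{0}$ has \emph{period} $n$ if $n$ is the smallest positive integer with $f^{\circ n}(z_{0}) = z_{0}$. The derivative of $f^{\circ n}$ at such a point, read in any local coordinate, is its \emph{multiplier}. This number depends only on the cycle containing $z_{0}$, and it is unchanged when $f$ is conjugated by a M\"{o}bius transformation.

We are concerned with the number of periods that one has to inspect in order to find a multiplier that is not an integer. For the following maps, there may be no such multiplier.

\begin{definition}
The map $f$ is a \emph{power map} if it is conjugate to $z^{\pm d}$. It is a \emph{Chebyshev map} if it is conjugate to $\pm T_{d}$, where $T_{d}(z +z^{-1}) = z^{d} +z^{-d}$. It is a \emph{Latt\`{e}s map} if some holomorphic self-map of a one-dimensional complex torus is semiconjugate to $f$ by a nonconstant holomorphic map. In these three cases, we call $f$ \emph{exceptional}.
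\end{definition}

Milnor~\cite{M2006} showed that the multipliers of an exceptional map lie in the ring of integers of an imaginary quadratic field, and he conjectured that maps with only integer multipliers are exceptional. In degree $2$, Huguin proved this using finitely many cycles.

\begin{theorem}[\cite{H2022}]
\label{theorem:huguin}
A quadratic rational map is exceptional as soon as its multipliers at the cycles of period at most $5$ lie in the ring of integers of an imaginary quadratic field.
\end{theorem}

In arbitrary degree, Ji and Xie~\cite{JX2023} proved that $f$ is exceptional if \emph{all} its multipliers lie in such a ring. Huguin~\cite{H2023} then replaced this ring by any number field. Ji, Xie and Zhang~\cite{JXZ2023} obtained a version for powers of the moduli of the multipliers, and Zhang~\cite{Z2026} recently extended it to numbers of bounded degree over a finitely generated field. These results involve infinitely many cycles, and they give no bound on the period that is independent of $f$. As far as we know, such a bound was available only in Theorem~\ref{theorem:huguin} and for special families of polynomials~\cite{H2021}. We prove that one exists in every degree.

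The \emph{denominator} of an algebraic number $\alpha$ is the least integer $q \geq 1$ such that $q \alpha$ is an algebraic integer. For $k \geq 1$ and $s \geq 0$, let $\mathcal{A}(k, s)$ be the set of algebraic numbers of degree at most $k$ over $\Q$ whose denominator has at most $s$ distinct prime factors.

\begin{theorem}
\label{theorem:main}
For all $d \geq 2$, $k \geq 1$ and $s \geq 0$, there is an integer $N = N(d, k, s)$ with the following property. If the multipliers of a rational map of degree $d$ at its cycles of period at most $N$ all belong to $\mathcal{A}(k, s)$, then this map is exceptional.
\end{theorem}

The multipliers are not required to lie in a common number field of bounded degree, and the primes in their denominators are not prescribed. Taking $k = 2$ and $s = 0$ gives the analogue of Theorem~\ref{theorem:huguin} in all degrees.

\begin{corollary}
For every $d \geq 2$, there is an integer $N(d)$ such that a rational map of degree $d$ is exceptional if and only if its multipliers at the cycles of period at most $N(d)$ lie in the ring of integers of an imaginary quadratic field.
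\end{corollary}

In fact, the denominators matter only for small periods, and every single large period detects the non-exceptional maps. Let $m = m(d)$ be an integer such that the multipliers at the cycles of period at most $m$ determine a non-exceptional map of degree $d$ up to finitely many conjugacy classes. Such an integer exists by a theorem of McMullen (see Subsection~\ref{subsection:multipliers}), and one can take $m(2) = 1$ by~\cite{M1993}.

\begin{theorem}
\label{theorem:precise}
For all $d \geq 2$, $k \geq 1$ and $s \geq 0$, there is an integer $N$ with the following property. Assume that $f$ is a non-exceptional rational map of degree $d$ whose multipliers at the cycles of period at most $m(d)$ belong to $\mathcal{A}(k, s)$. Then, for every $n \geq N$, the map $f$ has a cycle of period $n$ whose multiplier has degree greater than $k$ over $\Q$.
\end{theorem}

Theorem~\ref{theorem:main} follows at once from Theorem~\ref{theorem:precise}.

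\begin{remark}
Our proof does not give an explicit $N$, so it does not recover the value $5$ in Theorem~\ref{theorem:huguin}. The example of $z^{d} +1$ shows that $d^{N(d, k, 0)} > k$.
\end{remark}

One would like to have no condition on the denominators at all. We are not able to prove this unconditionally, but we deduce it from the following conjecture when the multipliers lie in a common field.

\begin{conjecture}[Bombieri--Lang]
\label{conjecture:BL}
If $Y$ is a smooth, projective, geometrically irreducible variety of general type and of positive dimension over a number field $K$, then $Y(K)$ is not Zariski dense in $Y$.
\end{conjecture}

\begin{theorem}
\label{theorem:conditional}
Assume Conjecture~\ref{conjecture:BL}. Then, for all $d \geq 2$ and $k \geq 1$, there is an integer $N$ such that every rational map of degree $d$ whose multipliers at the cycles of period at most $N$ lie in a number field of degree at most $k$ is exceptional.
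\end{theorem}

A proof of Conjecture~\ref{conjecture:BL} was announced by Alp\"{o}ge in December 2026 (see~\cite[Subsection~1.4]{SBL2026}). We do not rely on this announcement, and we keep the conjecture as a hypothesis. For a fixed number field and a one-parameter family, our argument is unconditional (see Remark~\ref{remark:curves}). The following question remains open here, even under Conjecture~\ref{conjecture:BL}.

\begin{question}
Can the integer $N(d, k, s)$ be chosen independent of $s$?
\end{question}

The idea of studying the cycles that follow a homoclinic orbit comes from Ji and Xie~\cite{JX2023}, and that of extracting a differential relation from their multipliers comes from Buff, Gauthier, Huguin and Raissy~\cite{BGHR}. Both works rely on the discreteness of the ring containing the multipliers, which we replace by an auxiliary polynomial in the style of Schneider's method. We also use the limits of rational maps along ultrafilters due to Luo~\cite{L2022} and to Favre and Gong~\cite{FG}. These have been applied to other uniformity problems, for instance by Gong and Yap~\cite{GY2026}.

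In Section~\ref{section:prelim}, we gather what we need about multiplier polynomials, heights, Poincar\'{e} functions and ultrafilters.

In Section~\ref{section:main}, we prove Theorem~\ref{theorem:precise}. A sequence of counterexamples has a limit over a complete valued field, and this limit has a repelling cycle. We show that certain inverse branches of the limit map, written in the linearizing coordinate, have algebraic derivatives of bounded degree. This forces the Poincar\'{e} function to be periodic.

In Section~\ref{section:conditional}, we prove Theorem~\ref{theorem:conditional} by showing that marking enough multipliers produces varieties of general type.

\section{Some preliminaries}
\label{section:prelim}

\subsection{Multiplier polynomials and exceptional maps}
\label{subsection:multipliers}

Let $f$ be a rational map of degree $d \geq 2$ over an algebraically closed field of characteristic $0$. We write $M_{n}^{f}$ for its $n$th multiplier polynomial. It is monic, and its roots are the multipliers at the cycles of period $n$, possibly together with $1$. Its coefficients are regular functions, defined over $\Q$, on the moduli space $\mathcal{M}_{d}$ (see~\cite[Subsection~2.1]{H2022} and~\cite[Chapter~4]{S2007}).

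A complex rational map $f$ is exceptional if and only if there is a function $\nu \colon \Chat \rightarrow \lbrace 1, 2, 3, 4, 6, \infty \rbrace$, equal to $1$ outside a set of at most four points, such that $\nu(f(z)) = \deg_{z}(f) \, \nu(z)$ for all $z$ (see~\cite[Section~4]{M2006}). Hence the exceptional maps form a constructible subset of $\mathcal{M}_{d}$ defined over $\Q$. We use this subset to define exceptional maps over other fields.

By~\cite[Corollary~2.3]{McM1987} (see also~\cite[Section~4.5]{S2007}), there is an integer $m = m(d)$ such that the map $[f] \mapsto (M_{1}^{f}, \dotsc, M_{m}^{f})$ has finite fibers on the set of non-exceptional classes. We fix $m$ from now on. By constructibility, the finiteness holds over every algebraically closed field of characteristic $0$.

\begin{lemma}
\label{lemma:definition}
Assume that $F \subset \Omega$ are algebraically closed fields of characteristic $0$ and that $f$ is a non-exceptional map of degree $d$ over $\Omega$ such that $M_{1}^{f}, \dotsc, M_{m}^{f}$ have coefficients in $F$. Then $f$ is conjugate to a map defined over $F$.
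\end{lemma}

\begin{proof}
The fiber containing $[f]$ is a finite constructible set defined over $F$. Thus $[f] \in \mathcal{M}_{d}(F)$, and every point of $\mathcal{M}_{d}(F)$ is represented by a map over $F$.
\end{proof}

\subsection{Heights}

We write $h$ for the absolute logarithmic Weil height (see~\cite{BG2006}). A \emph{place} is an absolute value on $\Qbar$ that restricts on $\Q$ to the usual absolute value or to a $p$-adic one. For every place $v$ and every $\alpha \in \Qbar^{*}$, we have Liouville's inequality
\begin{equation}
\label{equation:liouville}
\bigl\lvert \log \lvert \alpha \rvert_{v} \bigr\rvert \leq [\Q(\alpha) : \Q] \, h(\alpha) \, \text{.}
\end{equation}
If $\alpha \in \mathcal{A}(k, s)$, then at most $s +1$ places of $\Q$ contribute to $h(\alpha)$, so there is a place $v$ such that
\begin{equation}
\label{equation:place}
\log^{+} \lvert \alpha \rvert_{v} \geq \frac{h(\alpha)}{s +1} \, \text{.}
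\end{equation}

Let $f$ be a map of degree $d$ over $\Qbar$, and let $h(f)$ be the height of its vector of coefficients. The standard inequality $h(f(z)) \geq d \, h(z) -O_{d}(h(f) +1)$, applied to the highest point of a cycle, shows that periodic points have height $O_{d}(h(f) +1)$. The multiplier $\rho$ of a cycle of period $n$ is a product of $n$ derivatives of $f$ at such points, taken in the charts $z$ or $1/z$. Therefore,
\begin{equation}
\label{equation:height}
h(\rho) = O_{d}\bigl( n \, (h(f) +1) \bigr) \, \text{.}
\end{equation}

\begin{lemma}
\label{lemma:siegel}
Assume that we are given $T$ pairs $(\xi, \eta)$ of algebraic numbers with $[\Q(\xi, \eta) : \Q] \leq \kappa$ and $h(\xi), h(\eta) \leq B$, where $B \geq 1$. If $D \geq \kappa$ and $(D +1)^{2} \geq 2 \kappa T$, then there is a nonzero $P \in \Z[X, Y]$ with partial degrees at most $D$ that vanishes at these pairs and whose coefficients have absolute values summing to at most $e^{20 \kappa D B}$.
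\end{lemma}

\begin{proof}
For each pair, choose an integer $1 \leq q \leq e^{2 \kappa B}$ such that $q \xi$ and $q \eta$ are algebraic integers, and choose a basis of $\Q(\xi, \eta)$ among the monomials $\xi^{\mu} \eta^{\nu}$ with $\mu, \nu < \kappa$. We have $P(\xi, \eta) = 0$ if and only if $\Tr\bigl( q^{4 D} \beta P(\xi, \eta) \bigr) = 0$ for each $\beta$ in this basis. The conjugates of $\xi$ and $\eta$ have modulus at most $e^{\kappa B}$, so these are linear equations with integer coefficients bounded by $\kappa e^{12 \kappa D B}$. There are at most $\kappa T$ equations and $(D +1)^{2}$ unknowns. Siegel's lemma~\cite[Lemma~2.9.1]{BG2006} gives a nonzero solution bounded by $(D +1)^{2} \kappa e^{12 \kappa D B}$, which suffices.
\end{proof}

\subsection{Poincar\'{e} functions and return germs}
\label{subsection:poincare}

In this subsection, $\K$ is either $\C$ or a complete, algebraically closed, non-Archimedean field of characteristic $0$, and $f$ is a rational map of degree $d \geq 2$ over $\K$. A periodic point is \emph{repelling} if its multiplier has absolute value greater than $1$, and it is \emph{postcritical} if it lies in the forward orbit of a critical point.

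Let $z_{0} \in \K$ be a repelling periodic point with period $p$ and multiplier $\lambda$. There is a unique power series $L(u) = z_{0} +u +\dotsb$ such that
\[ L(\lambda u) = f^{\circ p}(L(u)) \, \text{.} \]
It converges near $0$, and this equation extends it to a meromorphic function on $\K$, the \emph{Poincar\'{e} function}. By Picard's theorem or its non-Archimedean analogue, $L$ omits at most two values.

The next lemma is known (compare~\cite{B2001}); we include its short proof.

\begin{lemma}
\label{lemma:repelling}
If $f$ has a repelling periodic point, then it has one that is not postcritical.
\end{lemma}

\begin{proof}
Only finitely many periodic points are postcritical, so it is enough to find infinitely many repelling ones. This is classical over $\C$. Suppose that $\K$ is non-Archimedean and that $z_{0} = 0$. Since $z_{0}$ is not critical for $f^{\circ p}$, it has infinitely many iterated preimages under $f^{\circ p}$. One of them, different from $z_{0}$, is a value of $L$, so $L(\alpha) = 0$ for some $\alpha \neq 0$. Write $L(\alpha +x) = c x^{e} +\dotsb$ with $c \neq 0$. For $a$ large, the Newton polygon shows that the equation $L(\alpha +x) = L(\lambda^{-a} (\alpha +x))$ has a root $x_{a}$ with $\lvert c x_{a}^{e} \rvert = \lvert \lambda^{-a} \alpha \rvert$. The points $w_{a} = L(\lambda^{-a} (\alpha +x_{a}))$ are pairwise distinct, $w_{a}$ is fixed by $f^{\circ a p}$, and
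\[ \bigl\lvert (f^{\circ a p})'(w_{a}) \bigr\rvert = \lvert \lambda^{a} L'(\alpha +x_{a}) \rvert = \frac{\lvert e \alpha \rvert}{\lvert x_{a} \rvert} \longrightarrow +\infty \, \text{.} \qedhere \]
\end{proof}

Assume now that $z_{0}$ is not postcritical.

\begin{definition}
A \emph{return germ} of \emph{length} $\ell \geq 1$ is a convergent power series $g \in \K[[u]]$ such that $g(0) \neq 0$ and $f^{\circ \ell} \circ L \circ g = L$ near $0$.
\end{definition}

A return germ $g$ satisfies $g'(0) \neq 0$. If it has length $\ell$ and $a \geq 0$, then $\lambda^{-a} g(u)$ and $g(\lambda^{-a} u)$ are return germs of length $\ell +a p$. If $\tilde{g}$ is another return germ, then so is $g(\lambda^{-a} \tilde{g}(u))$ for all large $a$.

\begin{lemma}
\label{lemma:germs}
There are return germs of every length $\ell \geq 1$.
\end{lemma}

\begin{proof}
As $z_{0}$ is not postcritical, it has a preimage $y \neq z_{0}$ under $f^{\circ \ell}$, and $y$ has at least four preimages under $f^{\circ 2 p}$. One of these is a value of $L$, so $y = L(\alpha)$ for some $\alpha \neq 0$. We have $f^{\circ \ell}(L(u)) = f^{\circ (\ell +a p)}(L(\lambda^{-a} u))$ for all $a \geq 0$. Taking $a$ large, we see that $f^{\circ \ell} \circ L$ is locally invertible at $\alpha$. Its local inverse composed with $L$ is a return germ of length $\ell$.
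\end{proof}

\subsection{Limits along an ultrafilter}
\label{subsection:ultrafilter}

Fix a nonprincipal ultrafilter $\omega$ on the positive integers. A property holds for \emph{almost all} $j$ if it holds on a set of indices that belongs to $\omega$, and limits in $j$ are taken along $\omega$. Let $\Omega$ be the ultrapower of $\Qbar$, that is, the algebraically closed field of sequences in $\Qbar$ modulo equality for almost all $j$. A sequence of maps $f_{j}$ of degree $d$ over $\Qbar$ defines a map over $\Omega$. By constructibility, this map is exceptional if and only if almost all $f_{j}$ are.

Consider real numbers $H_{j} \geq 1$ and places $v_{j}$ in one of the following situations:
\begin{enumerate}
\item[(A)] $H_{j} = 1$ and $v_{j}$ is the usual absolute value on $\Qbar \subset \C$ for all $j$;
\item[(B)] $H_{j} \rightarrow +\infty$.
\end{enumerate}
Let $C_{j}$ be the completion of $\Qbar$ at $v_{j}$, with the absolute value $\lvert x \rvert_{j} = \lvert x \rvert_{v_{j}}^{1/H_{j}}$. Let $\Hw$ be the ring of sequences $x_{j} \in C_{j}$ with $\lim \lvert x_{j} \rvert_{j} < +\infty$, modulo those for which this limit is $0$. The limit defines an absolute value on $\Hw$, which makes it a complete and algebraically closed field of characteristic $0$ (see~\cite{FG}). In case~(A), we have $\Hw = \C$. In case~(B), the integers are bounded in $\Hw$, so $\Hw$ is non-Archimedean.

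Let $F \subset \Omega$ be the set of sequences $(x_{j})$ such that the degree of $x_{j}$ and the ratio $h(x_{j})/H_{j}$ are bounded for almost all $j$. The usual inequalities for the heights of sums, products and roots of polynomials show that $F$ is an algebraically closed field. By~\eqref{equation:liouville}, it embeds in $\Hw$. In case~(A), Northcott's theorem gives $F = \Qbar$.

We call a sequence of power series $\varphi_{j} \in C_{j}[[x_{1}, \dotsc, x_{r}]]$ \emph{tame} if there is $c \geq 1$ such that, for almost all $j$, all coefficients of $\varphi_{j}$ satisfy $\lvert \cdot \rvert_{j} \leq c^{e +1}$, where $e$ is the total degree of the monomial. It then has a coefficientwise limit, which is a convergent series over $\Hw$. Evaluation and re-expansion at points with coordinates $\lvert x_{i} \rvert_{j} \leq 1/(2 c)$ commute with the limit, since the tails are uniformly small.

Cauchy's method of majorants uses only the triangle inequality, so the bounds that it gives do not depend on the field. Hence tameness is preserved by the following operations:
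\begin{itemize}
\item sums, products, derivatives and substitution of series without constant term;
\item taking inverse or implicit functions, if the limit Jacobian is invertible;
\item taking the Poincar\'{e} function, if the limit multiplier is repelling.
\end{itemize}
These operations commute with the limit, because each coefficient of the result is a universal rational expression in finitely many coefficients of the data. In particular, the Taylor expansion of a rational function over $F$ at a point of $F$ that is not a pole is given by a tame sequence.

\section{Proof of the main result}
\label{section:main}

We deduce Theorem~\ref{theorem:precise} from three lemmas. Given $D \geq 1$, we say that a power series $\varphi(u)$ is \emph{$D$-algebraic} if $P(u, \varphi(u)) = 0$ for some nonzero polynomial $P(X, Y)$ with partial degrees at most $D$.

\begin{lemma}
\label{lemma:rigidity}
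In the setting of Subsection~\ref{subsection:poincare}, assume that there is $D$ such that the derivative of every return germ is $D$-algebraic. Then $\K = \C$ and $f$ is exceptional.
\end{lemma}

\begin{proof}
Throughout the proof, a prime denotes the derivative with respect to $u$.

\emph{Step 1: for every return germ $g$, the series $Q = g/g'$ is a polynomial.} Set $r = (D +1)^{2} +2$, and define convergent power series in $t_{1}, \dotsc, t_{r}, u$ by
\[ W_{0} = u \quad \text{and} \quad W_{i} = g(t_{i} W_{i -1}) \quad \text{for } 1 \leq i \leq r \, \text{.} \]
Whenever $t_{i} = \lambda^{-a_{i}}$ with $a_{1}, \dotsc, a_{r}$ large, $W_{r}$ is a return germ, so the series $u^{\mu} (W_{r}')^{\nu}$ with $0 \leq \mu, \nu \leq D$ are linearly dependent. Thus the maximal minors of the matrix of their coefficients in $u$ vanish at all these values of $(t_{1}, \dotsc, t_{r})$. These minors are analytic, so they vanish identically. Hence $W_{r}'$ is $D$-algebraic over the fraction field $\mathbb{F}$ of $\K[[t_{1}, \dotsc, t_{r}]]$.

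Choose a relation $P(u, W_{r}') = 0$ over $\mathbb{F}$, with partial degrees at most $D$, whose degree in $Y$ is minimal. Then $(\partial_{Y} P)(u, W_{r}') \neq 0$. Applying $\partial_{i} = \partial/\partial t_{i}$ gives
\[ \partial_{i} W_{r}' = -\frac{(\partial_{i} P)(u, W_{r}')}{(\partial_{Y} P)(u, W_{r}')} \, \text{,} \]
so the series $\partial_{i} W_{r}'$ span a space of dimension at most $(D +1)^{2}$ over $\mathbb{F}$. The series $\partial_{i} W_{r}$ then span a space of dimension at most $(D +1)^{2} +1 < r$. Set $V_{i} = W_{i}/W_{i}'$. Since $W_{r}$ depends on $t_{i}$ and $u$ only through $t_{i} W_{i -1}$, we have $t_{i} \partial_{i} W_{r} = V_{i -1} W_{r}'$. Therefore, $V_{0}, \dotsc, V_{r -1}$ are linearly dependent over $\mathbb{F}$.

Let $i \geq 1$ be minimal such that $V_{0}, \dotsc, V_{i}$ are dependent, and write $Q = \sum Q_{\nu} u^{\nu}$. The series
\[ t_{i} W_{i -1}' V_{i} = Q(t_{i} W_{i -1}) = \sum_{\nu \geq 0} Q_{\nu} t_{i}^{\nu} W_{i -1}^{\nu} \]
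lies in the span $E$ of the independent series $W_{i -1}' V_{0}, \dotsc, W_{i -1}' V_{i -1}$, none of which involves $t_{i}$. Express this by the vanishing of minors of size $i +1$, and expand these minors in powers of $t_{i}$. We obtain $Q_{\nu} W_{i -1}^{\nu} \in E$ for all $\nu$. The powers of $W_{i -1}$ are linearly independent over $\mathbb{F}$, as $W_{i -1}$ is not constant in $u$. Hence only finitely many $Q_{\nu}$ are nonzero.

\emph{Step 2: $L$ has a nonzero period.} By Lemma~\ref{lemma:germs}, there is a return germ $g$ of length $p$. Write again $Q = g/g'$, and note that $Q_{0} \neq 0$. For $t = \lambda^{-a}$ with $a$ large, Step~1 applied to the return germ $g(t g(u))$ shows that
\[ \frac{Q(t g)}{t g'} = \sum_{\nu} Q_{\nu} t^{\nu -1} \frac{g^{\nu}}{g'} \]
is a polynomial in $u$. The sum is finite and $t$ takes infinitely many values, so each term is a polynomial. In particular, $1/g'$ is a polynomial, and $g = Q g'$ is a rational function.

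Set $\gamma = \lambda g$ and $\alpha = \gamma(0) \neq 0$. We have $L \circ \gamma = L$ near $0$, and hence on the complement of the poles of $\gamma$ by the identity principle. Moreover, $L(\lambda^{a} \alpha) = z_{0}$ for all $a \geq 0$. If $g'$ is not constant, then it vanishes at $\infty$, so $\gamma(\infty)$ is finite. The points $\gamma(\lambda^{a} \alpha)$ then form an infinite set of zeros of $L -z_{0}$ that accumulates at $\gamma(\infty)$, which is impossible. Thus $\gamma(u) = \beta u +\alpha$ with $\beta \neq 0$, and
\[ L(\beta u +\lambda \alpha) = f^{\circ p}\bigl( L(\gamma(u/\lambda)) \bigr) = f^{\circ p}\bigl( L(u/\lambda) \bigr) = L(u) = L(\beta u +\alpha) \, \text{.} \]
So $\tau = (\lambda -1) \alpha$ is a nonzero period of $L$.

\emph{Step 3: conclusion.} If $\K$ were non-Archimedean, the integer multiples of $\tau$ would give infinitely many zeros of $L -z_{0}$ in a closed disk, which is impossible. Hence $\K = \C$. By a theorem of Ritt~\cite{R1922}, a rational map with a periodic Poincar\'{e} function is exceptional (see~\cite[Section~2]{BGHR} for this formulation). Thus $f^{\circ p}$ is exceptional, and so is $f$.
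\end{proof}

The second lemma plays the role of a Schwarz lemma on an annulus. We write $\lVert \Psi \rVert$ for the sum of the absolute values of the coefficients of a power series $\Psi$.

\begin{lemma}
\label{lemma:schwarz}
Assume that $\Psi(t_{1}, t_{2})$ is a power series over a complete valued field with $\lVert \Psi \rVert < +\infty$, that $\lvert \lambda \rvert > 1$, and that $a, b, M$ are nonnegative integers with $2 a +2 M +1 \leq b$. For $0 \leq i \leq b$, set $\Psi_{i} = \Psi(\lambda^{-i}, \lambda^{i -b})$. If $\Psi_{a +1} = \dotsb = \Psi_{a +2 M +1} = 0$, then
\[ \lvert \Psi_{a} \rvert \leq c_{0} \lVert \Psi \rVert \, \lvert \lambda \rvert^{-a (M +1)} \, \text{,} \quad \text{where} \quad c_{0} = \prod_{i \geq 1} \bigl( 1 +\lvert \lambda \rvert^{-i} \bigr) \, \text{.} \]
\end{lemma}

\begin{proof}
Write $\Psi = \sum \psi_{\mu \nu} t_{1}^{\mu} t_{2}^{\nu}$ and $\Pi(x) = \prod_{\lvert i \rvert \leq M} (1 -\lambda^{i} x) = \sum_{e} \pi_{e} x^{e}$. Since $\pi_{0} = 1$, we have
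\[ \Psi_{a} = \sum_{e = 0}^{2 M +1} \pi_{e} \Psi_{a +e} = \sum_{\mu, \nu} \psi_{\mu \nu} \lambda^{-a \mu -(b -a) \nu} \, \Pi(\lambda^{\nu -\mu}) \, \text{.} \]
The terms with $\lvert \mu -\nu \rvert \leq M$ vanish. If $\mu -\nu > M$, then $\lvert \Pi(\lambda^{\nu -\mu}) \rvert \leq c_{0}$ and $\mu \geq M +1$. If $\nu -\mu > M$, then $\lvert \Pi(\lambda^{\nu -\mu}) \rvert \leq c_{0} \lvert \lambda \rvert^{(2 M +1) \nu}$ and $(b -a -2 M -1) \nu \geq a (M +1)$. In both cases, the term is bounded by $c_{0} \lvert \psi_{\mu \nu} \rvert \, \lvert \lambda \rvert^{-a (M +1)}$.
\end{proof}

The third lemma contains the arithmetic part of the proof.

\begin{lemma}
\label{lemma:algebraic}
In the setting of Subsection~\ref{subsection:ultrafilter}, assume that $f = (f_{j})$ is a map of degree $d$ defined over $F$, that $n_{j} \rightarrow +\infty$, and that the multipliers of $f_{j}$ at its cycles of period $n_{j}$ have degree at most $k$. Regard $f$ as a map over $\Hw$, and assume that $z_{0}$ is a repelling periodic point of $f$ that is not postcritical and whose cycle avoids $\infty$. Then there is $D$ such that the derivative of every return germ at $z_{0}$ is $D$-algebraic.
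\end{lemma}

\begin{proof}
All statements involving $j$ are meant for almost all $j$. Let $p$, $\lambda$ and $L$ be the period, the multiplier and the Poincar\'{e} function of $z_{0}$. As $F$ is algebraically closed, $z_{0}$ and $\lambda$ lie in $F$. They are represented by points $z_{0, j}$ of period $p$ for $f_{j}$ and by their multipliers $\lambda_{j}$. The corresponding Poincar\'{e} functions $L_{j}$ over $C_{j}$ form a tame sequence with limit $L$. Set $\theta = \log \lvert \lambda \rvert > 0$, so that $\log \lvert \lambda_{j} \rvert_{j} \geq \theta/2$, and choose an integer $\kappa \geq k \, [\Q(\lambda_{j}) : \Q]$ independent of $j$.

\emph{Step 1: lifting return germs.} Let $g$ be a return germ, of length $\ell$. By Lemma~\ref{lemma:germs}, there is a return germ $\tilde{g}$ whose length $\tilde{\ell}$ satisfies $\ell +\tilde{\ell} \equiv n_{j} \pmod{p}$. We are free to multiply $g$ and $\tilde{g}$ by negative powers of $\lambda$, since this affects neither this congruence nor the $D$-algebraicity of $g'$.

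We may thus assume that $q = L(g(0))$ is as close to $z_{0}$ as we wish. Since $f^{\circ \ell}(q) = z_{0}$, the point $q$ lies in $F$, say $q = (q_{j})$, and it is not critical for $f^{\circ \ell}$. Let $\varphi_{j}$ be the local inverse of $f_{j}^{\circ \ell}$ that sends $z_{0, j}$ to $q_{j}$, and let $L_{j}^{-1}$ be the local inverse of $L_{j}$ at $0$. Then the series $g_{j} = L_{j}^{-1} \circ \varphi_{j} \circ L_{j}$ are return germs of length $\ell$ for $f_{j}$, and they form a tame sequence with limit $g$. We define $\tilde{g}_{j}$ in the same way.

By tameness, there is $\delta > 0$ such that the disks $\Delta_{j} = \lbrace \lvert u \rvert_{j} \leq \delta \rbrace$ have the following properties. The identities defining the return germs $g_{j}$ and $\tilde{g}_{j}$ hold on $\Delta_{j}$, the function $g_{j}$ has no zero there, $L_{j}$ is injective there with nonvanishing derivative, and $f_{j}^{\circ r}(L_{j}(\Delta_{j}))$ is disjoint from $L_{j}(\Delta_{j})$ for $0 < r < p$.

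Let $x_{j}(t_{1}, t_{2})$ and $y_{j}(t_{1}, t_{2})$ be the power series solving
\[ x = t_{1} \, \tilde{g}_{j}(y) \, \text{,} \quad y = t_{2} \, g_{j}(x) \, \text{,} \]
and set $R_{j} = g_{j}'(x_{j}) \, \tilde{g}_{j}'(y_{j})$. These sequences are tame, and the limit $R$ of $R_{j}$ satisfies
\begin{equation}
\label{equation:boundary}
R(t_{1}, 0) = \tilde{g}'(0) \, g'\bigl( \tilde{g}(0) \, t_{1} \bigr) \, \text{.}
\end{equation}
Multiplying both return germs by $\lambda^{-i}$ multiplies the variables $t_{1}, t_{2}$ in these series by $\lambda_{j}^{-i}$, and it multiplies $R_{j}$ by $\lambda_{j}^{-2 i}$. Taking $i$ large, we may therefore assume that $\lVert R_{j} \rVert \leq 1$ and that $x_{j}$, $y_{j}$, $g_{j}(x_{j})$ and $\tilde{g}_{j}(y_{j})$ map the closed unit bidisk into $\Delta_{j}$.

\emph{Step 2: cycles of period $n_{j}$.} Set $b = b_{j} = (n_{j} -\ell -\tilde{\ell})/p$, which tends to $+\infty$. For $0 \leq a \leq b/3$, let $x$ and $y$ be the values of $x_{j}$ and $y_{j}$ at $(\lambda_{j}^{-a}, \lambda_{j}^{a -b})$. Under $(b -a) p$, $\ell$, $a p$ and $\tilde{\ell}$ iterations of $f_{j}$ respectively, we have
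\[ L_{j}(y) \longmapsto L_{j}(g_{j}(x)) \longmapsto L_{j}(x) \longmapsto L_{j}(\tilde{g}_{j}(y)) \longmapsto L_{j}(y) \, \text{.} \]
So $w = L_{j}(y)$ is fixed by $f_{j}^{\circ n_{j}}$. Suppose that its period $i p +r$, with $0 \leq r < p$, is at most $n_{j}/2$. Then $i \leq b -a$, so $\lambda_{j}^{i} y \in \Delta_{j}$ and $w = f_{j}^{\circ r}(L_{j}(\lambda_{j}^{i} y))$. This forces $r = 0$ and $\lambda_{j}^{i} y = y$, which is impossible as $y = \lambda_{j}^{a -b} g_{j}(x) \neq 0$. Hence $w$ has period $n_{j}$. By the chain rule, its multiplier $\rho_{a}$ satisfies
\[ R_{j}(\lambda_{j}^{-a}, \lambda_{j}^{a -b}) = \lambda_{j}^{b}/\rho_{a} \, \text{.} \]

Set $\xi_{a} = \lambda_{j}^{-a}$ and $\eta_{a} = \lambda_{j}^{b}/\rho_{a}$. By hypothesis, $[\Q(\xi_{a}, \eta_{a}) : \Q] \leq \kappa$. We have $h(f_{j}) = O(H_{j})$ and $n_{j} \leq 2 p b$, so~\eqref{equation:height} gives
\[ h(\xi_{a}), \, h(\eta_{a}) \leq c_{1} b H_{j} \, \text{,} \]
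where $c_{1} \geq 1$ depends on $f$ and $z_{0}$ but not on $g$ or $\tilde{g}$.

\emph{Step 3: the auxiliary polynomial.} Choose $D \geq \kappa$ so large that the integer $M = \lfloor D^{2}/(6 \kappa) \rfloor$ satisfies
\begin{equation}
\label{equation:choice}
M \theta/10 > 44 \kappa^{2} c_{1} D +1 \, \text{.}
\end{equation}
This choice does not depend on $g$. Set $a_{1} = \lfloor b/4 \rfloor$, so that $a_{1} \geq b/5$ and $a_{1} +2 M +1 \leq b/3$. Since $(D +1)^{2} \geq 2 \kappa (2 M +1)$, Lemma~\ref{lemma:siegel} with $B = c_{1} b H_{j}$ gives a nonzero polynomial $P_{j} \in \Z[X, Y]$, with partial degrees at most $D$, that vanishes at $(\xi_{a}, \eta_{a})$ for $a_{1} < a \leq a_{1} +2 M +1$.

Consider the series $\Psi = P_{j}(t_{1}, R_{j}(t_{1}, t_{2}))$ over $C_{j}$. The bound on the coefficients of $P_{j}$ and the inequality $\lVert R_{j} \rVert \leq 1$ yield
\[ \log \lVert \Psi \rVert \leq 22 \kappa c_{1} D b \, \text{.} \]
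For $0 \leq a \leq b/3$, the number $\Psi_{a} = P_{j}(\xi_{a}, \eta_{a})$ has degree at most $\kappa$ and height at most $22 \kappa c_{1} D b H_{j}$. By~\eqref{equation:liouville}, we get
\begin{equation}
\label{equation:gap}
\Psi_{a} = 0 \quad \text{or} \quad \log \lvert \Psi_{a} \rvert_{j} \geq -22 \kappa^{2} c_{1} D b \, \text{.}
\end{equation}

We show by descending induction that $\Psi_{a} = 0$ for $2 M \leq a \leq a_{1}$. Suppose that $\Psi_{i} = 0$ for $a < i \leq a_{1} +2 M +1$. Then Lemma~\ref{lemma:schwarz} applies with $M_{a} = M +\lfloor (a_{1} -a)/2 \rfloor$ in place of $M$, and its constant $c_{0}$ is bounded independently of $j$. Moreover,
\[ a (M_{a} +1) \geq a \Bigl( M +\frac{a_{1} -a}{2} \Bigr) = M a_{1} +(a_{1} -a) \Bigl( \frac{a}{2} -M \Bigr) \geq \frac{M b}{5} \, \text{.} \]
Therefore, $\log \lvert \Psi_{a} \rvert_{j} \leq \log c_{0} +22 \kappa c_{1} D b -M \theta b/10$. As $b > \log c_{0}$, it follows from~\eqref{equation:choice} and~\eqref{equation:gap} that $\Psi_{a} = 0$.

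\emph{Step 4: passing to the limit.} Divide $P_{j}$ by a coefficient of maximal absolute value in $C_{j}$. The resulting polynomials converge to a nonzero $P \in \Hw[X, Y]$ with partial degrees at most $D$. For each fixed $a \geq 2 M$, we have $\lambda_{j}^{a -b_{j}} \rightarrow 0$, so Step~3 gives $P(\lambda^{-a}, R(\lambda^{-a}, 0)) = 0$. By the principle of isolated zeros, $P(t_{1}, R(t_{1}, 0))$ vanishes identically. Since $\tilde{g}(0) \tilde{g}'(0) \neq 0$, it follows from~\eqref{equation:boundary} that $g'$ is $D$-algebraic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:precise}]
Suppose that the theorem fails for some $d$, $k$ and $s$. Then there are non-exceptional maps $f_{j}$ of degree $d$ and integers $n_{j} \geq j$ such that the multipliers of $f_{j}$ lie in $\mathcal{A}(k, s)$ for the periods at most $m$ and have degree at most $k$ for the period $n_{j}$. By Lemma~\ref{lemma:definition}, we may assume that each $f_{j}$ is defined over $\Qbar$. Let $\mu_{j}$ be a root of $M_{1}^{f_{j}} \dotsm M_{m}^{f_{j}}$ of maximal height.

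If $\lim h(\mu_{j}) < +\infty$, we place ourselves in case~(A) of Subsection~\ref{subsection:ultrafilter}. Otherwise, we set $H_{j} = \max \lbrace 1, h(\mu_{j}) \rbrace$ and we choose a place $v_{j}$ that satisfies~\eqref{equation:place} for $\mu_{j}$; this is case~(B). In both cases, the map $f = (f_{j})$ over $\Omega$ is not exceptional, and the roots of $M_{1}^{f}, \dotsc, M_{m}^{f}$ lie in $F$. By Lemma~\ref{lemma:definition}, we may conjugate the maps $f_{j}$ so that $f$ is defined over $F$.

As a map over $\Hw$, $f$ has a repelling periodic point. This is classical in case~(A). In case~(B), the element $\mu = (\mu_{j})$ is a root of $M_{1}^{f} \dotsm M_{m}^{f}$ with $\log \lvert \mu \rvert \geq 1/(s +1)$, so it is the multiplier of a repelling cycle. By Lemma~\ref{lemma:repelling}, there is a repelling periodic point that is not postcritical. Conjugating by a M\"{o}bius transformation over $\Q$, we may assume that its cycle avoids $\infty$. Lemmas~\ref{lemma:algebraic} and~\ref{lemma:rigidity} now show that $f$ is exceptional, a contradiction.
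\end{proof}

\section{Proof of the conditional result}
\label{section:conditional}

We now prove Theorem~\ref{theorem:conditional}. We write $\mathfrak{S}_{r}$ and $\mathfrak{A}_{r}$ for the symmetric and alternating groups. A holomorphic family of rational maps is \emph{stable} if its bifurcation locus is empty. We shall use the following results.
\begin{enumerate}
\item[(i)] A stable algebraic family over an irreducible curve consists either of conjugate maps or of flexible Latt\`{e}s maps~\cite[Theorem~2.2]{McM1987}. In particular, its multiplier polynomials are constant.
\item[(ii)] If a holomorphic family $(f_{t})$ over a disk $\Delta$ is not stable, then there is $e \geq 2$ with the following property. For all $R, \varepsilon > 0$, there are $n \geq 1$, a holomorphic map $t \colon \lbrace \lvert \xi \rvert < R \rbrace \rightarrow \Delta$ and a local coordinate $z$, depending holomorphically on $\xi$, such that $\lvert f_{t(\xi)}^{\circ n}(z) -z^{e} -\xi \rvert < \varepsilon$ for $\lvert z \rvert, \lvert \xi \rvert < R$~\cite[Section~2 and Theorem~3.1]{McM2000}.
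\item[(iii)] For $e \geq 2$ and $q \geq 1$, the monodromy of the family $z^{e} +\xi$ acts as the full symmetric group on the cycles of period $q$ in $\C$~\cite{B1992, M1998}.
\item[(iv)] For each $e$, there is $J$ such that every finite group of birational transformations of a rationally connected complex variety of dimension $e$ has a normal abelian subgroup of index at most $J$~\cite{PS2016, B2021}.
\end{enumerate}

\begin{lemma}
\label{lemma:monodromy}
Assume that $(f_{t})$ is a holomorphic family of rational maps of degree $d$ over a disk, and consider the monodromy of the distinct roots of $M_{1}^{f_{t}} \dotsm M_{N}^{f_{t}}$. The local monodromy around any parameter moves at most $4 d$ of these roots. If the family is not stable and $r \geq 1$, then the monodromy group has $\mathfrak{S}_{r}$ as a subquotient for $N$ large.
\end{lemma}

\begin{proof}
A multiplier is single-valued near a parameter $t_{0}$ unless its cycle converges to a parabolic cycle of $f_{t_{0}}$. At most $\nu +1$ cycles converge to a parabolic cycle that has $\nu$ cycles of attracting petals. By Fatou's theorem, the numbers $\nu$ add up to at most $2 d -2$. This proves the first assertion.

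Let $e$ be as in~(ii), and choose $q$ such that $z^{e} +\xi$ generically has $r' \geq \max \lbrace r, 2 \rbrace$ cycles of period $q$. Their multipliers are not all equal as functions of $\xi$, since for some $\xi$ exactly one of them vanishes. By~(iii), they are pairwise distinct and have monodromy group $\mathfrak{S}_{r'}$. Choose finitely many loops that generate this group and along which these multipliers are distinct and different from $1$. If $R$ is large and $\varepsilon$ is small, the $r'$ cycles persist for $f_{t(\xi)}^{\circ n}$ along these loops, with distinct multipliers and with the same permutations. The new multipliers are powers of roots of $M_{1}^{f_{t}} \dotsm M_{N}^{f_{t}}$ when $N \geq n q$. After a small perturbation of the loops, their images under $\xi \mapsto t(\xi)$ therefore generate a subgroup of the monodromy group that maps onto $\mathfrak{S}_{r'}$.
\end{proof}

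\begin{lemma}
\label{lemma:groups}
For all $c, w \geq 1$, there is $r$ with the following property. Assume that $\Gamma$ is a finite permutation group, that $\Gamma_{0}$ is a subgroup generated by elements moving at most $c$ points each, and that $\mathfrak{S}_{r}$ is a subquotient of $\Gamma_{0}$. Then $\Gamma$ has a quotient in which the centralizer of any subgroup of order at most $c$ contains a copy of $\mathfrak{A}_{w}$.
\end{lemma}

\begin{proof}
We first claim that, if a permutation group is generated by elements moving at most $c$ points, then each of its composition factors is alternating or has order bounded in terms of $c$. We may assume that the group is transitive and nontrivial. Take a system of maximal proper blocks. Some generator moves a block, so the blocks have at most $c$ points, and the kernel of the action on blocks has composition factors of order at most $c!$. The action on blocks is primitive and has a nontrivial element moving at most $c$ points. By a theorem of Jordan~\cite[Section~3.3]{DM1996}, it has bounded degree or contains the alternating group. This proves the claim.

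Apply the claim to the normal closure of $\Gamma_{0}$. One of its composition factors has $\mathfrak{A}_{r}$ as a subquotient, so for $r$ large it is $\mathfrak{A}_{r'}$ with $r' \geq r$. Thus some quotient of $\Gamma$ has a normal subgroup that is a direct product of copies of $\mathfrak{A}_{r'}$. Let $\Sigma$ be a subgroup of order at most $c$ of this quotient, and let $\Sigma_{1}$ be the stabilizer in $\Sigma$ of one of these copies. For $r \geq 7$, the group $\Sigma_{1}$ acts on this copy through $\mathfrak{S}_{r'}$. At least $r'/(c \, 2^{c})$ of the orbits of $\Sigma_{1}$ on $\lbrace 1, \dotsc, r' \rbrace$ are isomorphic to one another. For $r$ large, permuting them gives a copy of $\mathfrak{A}_{w}$ centralized by $\Sigma_{1}$. The map $x \mapsto \prod_{\sigma \in \Sigma/\Sigma_{1}} \sigma x \sigma^{-1}$ embeds it in the centralizer of $\Sigma$.
\end{proof}

Suppose from now on that the conclusion of Theorem~\ref{theorem:conditional} fails for some $d$ and $k$. Then there are non-exceptional maps $f_{j}$ over $\Qbar$ and Galois number fields $K_{j}$ of bounded degree such that $K_{j}$ contains the multipliers of $f_{j}$ with period at most $j$. The map $f = (f_{j})$ over $\Omega$ is not exceptional, and all its multipliers lie in the ultraproduct $\mathcal{K} \subset \Omega$ of the $K_{j}$. The field $K = \mathcal{K} \cap \Qbar$ is a number field. It is algebraically closed in $\mathcal{K}$ and contained in almost all $K_{j}$. For almost all $j$, we can identify $\Gal(K_{j}/K)$ with a fixed finite group $\Sigma$. This group acts on $\mathcal{K}$, and its fixed field is the ultrapower of $K$. We extend each $\sigma \in \Sigma$ to $\Omega$, and we set
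\[ P_{N} = \prod_{\sigma \in \Sigma} \prod_{n \leq N} M_{n}^{\sigma(f)} \, \text{.} \]
Let $F_{N} \subset \mathcal{K}$ be the field generated over $K$ by the roots of $P_{N}$. Let $E_{N}$ be the fixed field of $\Sigma$ in $F_{N}$, and set $\Sigma_{N} = \Gal(F_{N}/E_{N})$.

By Lemma~\ref{lemma:definition}, we may assume that all the maps $\sigma(f)$ are defined over a finite extension of $F_{m}$. If $F_{m}$ were algebraic over $K$, then $f$ would be a map over $\Qbar$ with all its multipliers in $K$, and so it would be exceptional by~\cite{H2023}. Hence, for $N \geq m$, the field $E_{N}$ is the function field of a smooth, projective, geometrically irreducible variety $Y_{N}$ over $K$ of positive dimension. The embedding of $E_{N}$ in the ultrapower of $K$ is given by a sequence of points of $Y_{N}(K)$, almost all of which avoid any given proper closed subset. So $Y_{N}(K)$ is Zariski dense. To contradict Conjecture~\ref{conjecture:BL}, it remains to prove that some $Y_{N}$ is of general type.

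The coefficients of all the $P_{N}$ lie in a finite extension of $F_{m}$, so they generate a finitely generated field. Hence, if $N_{0} \geq m$ is large enough, these coefficients lie in $E_{N_{0}}$, and the restriction $\Sigma_{N} \rightarrow \Sigma_{N_{0}}$ is bijective for all $N \geq N_{0}$. Given such an $N_{0}$, choose a dense affine open set $U \subset Y_{N_{0}}$ such that:
\begin{enumerate}
\item[(a)] the maps $\sigma(f)$ extend to algebraic families of maps of degree $d$ over a finite \'{e}tale cover of $U$, so that the coefficients of all the $P_{N}$ are regular on $U$;
\item[(b)] the coefficients of $P_{N_{0}}$ define a morphism on $U$ with finite fibers;
\item[(c)] the normalization of $U$ in $F_{N_{0}}$ is \'{e}tale over $U$.
\end{enumerate}
For $N \geq N_{0}$, the field $F_{N}$ is the splitting field of $P_{N}$ over $E_{N_{0}}$. Let $G_{N}$ be its Galois group, viewed as a group of permutations of the distinct roots. Let $U_{N}$ be the normalization of $U$ in $F_{N}$; it is geometrically irreducible. The map $U_{N} \rightarrow U$ is an \'{e}tale Galois cover outside the proper closed set $B_{N}$ over which two distinct roots of $P_{N}$ meet.

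Let $C \subset U$ be a locally closed irreducible complex curve through a very general point, so that each set $C \cap B_{N}$ is finite. By~(b) and~(i), one of the families $\sigma(f)$ has a bifurcation parameter over $C$, and this remains true after removing any finite set from $C$. We apply Lemma~\ref{lemma:monodromy} to a small disk $\Delta \subset C$ around such a parameter. The monodromy group over $\Delta \setminus B_{N}$ is generated by local monodromies, and it is trivial if $U_{N} \rightarrow U$ is \'{e}tale over $\Delta$. We obtain two facts.
\begin{enumerate}
\item[(I)] For every $r$, there is $N$ such that the monodromy group of $U_{N}$ over $C \setminus B_{N}$ has a subgroup that is generated by elements moving at most $4 d \lvert \Sigma \rvert$ roots and that has $\mathfrak{S}_{r}$ as a subquotient.
\item[(II)] There are infinitely many points of $C$ over which some $U_{N} \rightarrow U$ is not \'{e}tale.
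\end{enumerate}

\begin{lemma}
\label{lemma:uniruled}
For $N_{0}$ large, the variety $Y_{N_{0}}$ is not uniruled.
\end{lemma}

\begin{proof}
We work over $\C$. Let $e_{N}$ be the dimension of the fibers of the maximal rationally connected fibration of $Y_{N}$ (see~\cite[Section~IV.5]{K1996}). The fiber through a very general point contains every rationally connected subvariety through this point. Since the maps $Y_{N +1} \dashrightarrow Y_{N}$ are generically finite, the sequence $(e_{N})$ is nonincreasing. Choose $N_{0}$ such that $e_{N} = e$ for all $N \geq N_{0}$. We must show that $e = 0$.

Suppose that $e \geq 1$, and let $\Phi$ be the fiber through a very general point $y \in U$. For $N \geq N_{0}$, let $Z$ be an irreducible component of the preimage of $(\Phi \cap U) \setminus B_{N}$ in $U_{N}$. Its stabilizer $\Gamma \subset G_{N}$ acts freely on $Z$, and it is the monodromy group over $(\Phi \cap U) \setminus B_{N}$. The image of $Z$ in $U_{N}/\Sigma_{N}$ is $Z/(\Gamma \cap \Sigma_{N})$, and it contains a very general point above $y$. The fiber of $Y_{N}$ through this point has dimension $e$ and maps into $\Phi$, so it is birational to $Z/(\Gamma \cap \Sigma_{N})$. Hence $Z/(\Gamma \cap \Sigma_{N})$ is rationally connected.

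Let $w$ be large. Apply~(I) to a curve in $\Phi \cap U$ through $y$, and then apply Lemma~\ref{lemma:groups}. For a suitable $N$, there is a normal subgroup $\Gamma_{1}$ of $\Gamma$ such that the image $\overline{\Sigma}$ of $\Gamma \cap \Sigma_{N}$ in $\Gamma/\Gamma_{1}$ is centralized by a copy of $\mathfrak{A}_{w}$. This simple group acts on $(Z/\Gamma_{1})/\overline{\Sigma}$. The kernel of the action lies in $\overline{\Sigma}$, so it is trivial. The variety $(Z/\Gamma_{1})/\overline{\Sigma}$ has dimension $e$, and it is rationally connected since it is dominated by $Z/(\Gamma \cap \Sigma_{N})$. This contradicts~(iv).
\end{proof}

\begin{lemma}
\label{lemma:general}
For $N$ large, the variety $Y_{N}$ is of general type.
\end{lemma}

\begin{proof}
Take $N_{0}$ as in Lemma~\ref{lemma:uniruled}, and set $Y = Y_{N_{0}}$. Since $Y$ is not uniruled, its canonical class $K_{Y}$ is pseudo-effective~\cite{BDPP2013}. Let $\mathcal{D}$ be the set of prime divisors of $Y$ over $K$ that meet $U$ and over which some $U_{N}$ is ramified. By~(II) and the purity of the branch locus, every curve in $U$ through a very general point meets infinitely many members of $\mathcal{D}$.

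We claim that some finite sum of members of $\mathcal{D}$ is big. Among the elements of $K(Y)^{*}$ whose divisors are supported on members of $\mathcal{D}$, choose a maximal algebraically independent family $\phi = (\phi_{1}, \dotsc, \phi_{e})$. If $e = \dim Y$, then the sum of the components of their divisors is big. Suppose that $e < \dim Y$. Take a curve through a very general point that lies in $U$, in the domain of $\phi$ and in a fiber of $\phi$. Each member of $\mathcal{D}$ that meets this curve dominates $\mathbb{A}^{e}$ under $\phi$, so its valuation is trivial on $K(\phi)$, and hence on the algebraic closure of $K(\phi)$ in $K(Y)$. There are infinitely many such members. The Picard group of $Y$ over $K$ is finitely generated, by the theorems of Mordell--Weil and N\'{e}ron--Severi. So some nonzero combination of these members is the divisor of a function. This function is transcendental over $K(\phi)$, which contradicts the maximality of $\phi$. The claim is proved.

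Let $B$ be such a big sum, and take $N$ so large that $F_{N}$ is ramified over every component of $B$. We may assume that $\pi \colon Y_{N} \rightarrow Y$ is a morphism. As $F_{N}/E_{N_{0}}$ is Galois, every valuation of $F_{N}$ above a component of $B$ has a nontrivial inertia group. By~(c), this group lies in $\Gal(F_{N}/F_{N_{0}})$, so it meets $\Sigma_{N}$ trivially. Hence every valuation of $E_{N}$ above a component of $B$ is ramified over $E_{N_{0}}$.

Write $K_{Y_{N}} = \pi^{*} K_{Y} +R$, where $R$ is the effective divisor of the Jacobian of $\pi$. Each component of $\pi^{*} B$ is either contracted by $\pi$ or ramified, so it appears in $R$. Therefore, $R$ is big. Since $\pi^{*} K_{Y}$ is pseudo-effective, $K_{Y_{N}}$ is big.
\end{proof}

As $Y_{N}(K)$ is Zariski dense, Lemma~\ref{lemma:general} contradicts Conjecture~\ref{conjecture:BL}. This completes the proof of Theorem~\ref{theorem:conditional}.

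\begin{remark}
\label{remark:curves}
Suppose that the number field is fixed and that the classes $[f_{j}]$ lie on a fixed algebraic curve in $\mathcal{M}_{d}$ defined over $\Qbar$. Then $\Sigma$ is trivial and the $Y_{N}$ are curves, for which Conjecture~\ref{conjecture:BL} is Faltings's theorem~\cite{F1983}. Thus, unconditionally, for each such curve and each number field $K$, there is $N$ such that every map on this curve whose multipliers with period at most $N$ lie in $K$ is exceptional.
\end{remark}

\begin{thebibliography}{BDPP13}

\bibitem[BDPP13]{BDPP2013}
S\'{e}bastien Boucksom, Jean-Pierre Demailly, Mihai P\u{a}un, and Thomas Peternell, \emph{The pseudo-effective cone of a compact K\"{a}hler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[B\'{e}z01]{B2001}
Jean-Paul B\'{e}zivin, \emph{Sur les points p\'{e}riodiques des applications rationnelles en dynamique ultram\'{e}trique}, Acta Arith. \textbf{100} (2001), 63--74.

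\bibitem[BG06]{BG2006}
Enrico Bombieri and Walter Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[BGHR22]{BGHR}
Xavier Buff, Thomas Gauthier, Valentin Huguin, and Jasmin Raissy, \emph{Entire or rational maps with integer multipliers}, arXiv:2212.03661.

\bibitem[Bir21]{B2021}
Caucher Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) \textbf{193} (2021), 347--405.

\bibitem[Bou92]{B1992}
Thierry Bousch, \emph{Sur quelques probl\`{e}mes de dynamique holomorphe}, Ph.D. thesis, Universit\'{e} Paris-Sud, 1992.

\bibitem[DM96]{DM1996}
John~D. Dixon and Brian Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics, vol. 163, Springer, 1996.

\bibitem[Fal83]{F1983}
Gerd Faltings, \emph{Endlichkeitss\"{a}tze f\"{u}r abelsche Variet\"{a}ten \"{u}ber Zahlk\"{o}rpern}, Invent. Math. \textbf{73} (1983), 349--366.

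\bibitem[FG24]{FG}
Charles Favre and Chen Gong, \emph{Non-Archimedean techniques and dynamical degenerations}, arXiv:2406.15892.

\bibitem[GY26]{GY2026}
Chen Gong and Jit~Wu Yap, \emph{Non-Archimedean rigidity and uniformity for common preperiodic points}, arXiv:2607.19252.

\bibitem[Hug21]{H2021}
Valentin Huguin, \emph{Unicritical polynomial maps with rational multipliers}, Conform. Geom. Dyn. \textbf{25} (2021), 79--87.

\bibitem[Hug22]{H2022}
Valentin Huguin, \emph{Quadratic rational maps with integer multipliers}, Math. Z. \textbf{302} (2022), 949--969.

\bibitem[Hug23]{H2023}
Valentin Huguin, \emph{Rational maps with rational multipliers}, J. \'{E}c. polytech. Math. \textbf{10} (2023), 591--599.

\bibitem[JX23]{JX2023}
Zhuchao Ji and Junyi Xie, \emph{Homoclinic orbits, multiplier spectrum and rigidity theorems in complex dynamics}, Forum Math. Pi \textbf{11} (2023), Paper No. e11.

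\bibitem[JXZ23]{JXZ2023}
Zhuchao Ji, Junyi Xie, and Geng-Rui Zhang, \emph{Space spanned by characteristic exponents}, arXiv:2308.00289.

\bibitem[Kol96]{K1996}
J\'{a}nos Koll\'{a}r, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Luo22]{L2022}
Yusheng Luo, \emph{Trees, length spectra for rational maps via barycentric extensions, and Berkovich spaces}, Duke Math. J. \textbf{171} (2022), 2943--3001.

\bibitem[McM87]{McM1987}
Curt McMullen, \emph{Families of rational maps and iterative root-finding algorithms}, Ann. of Math. (2) \textbf{125} (1987), 467--493.

\bibitem[McM00]{McM2000}
Curtis~T. McMullen, \emph{The Mandelbrot set is universal}, The Mandelbrot set, theme and variations, London Math. Soc. Lecture Note Ser., vol. 274, Cambridge University Press, 2000, pp.~1--17.

\bibitem[Mil93]{M1993}
John Milnor, \emph{Geometry and dynamics of quadratic rational maps}, Experiment. Math. \textbf{2} (1993), 37--83.

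\bibitem[Mil06]{M2006}
John Milnor, \emph{On Latt\`{e}s maps}, Dynamics on the Riemann sphere, Eur. Math. Soc., Z\"{u}rich, 2006, pp.~9--43.

\bibitem[Mor98]{M1998}
Patrick Morton, \emph{Galois groups of periodic points}, J. Algebra \textbf{201} (1998), 401--428.

\bibitem[PS16]{PS2016}
Yuri Prokhorov and Constantin Shramov, \emph{Jordan property for Cremona groups}, Amer. J. Math. \textbf{138} (2016), 403--418.

\bibitem[Rit22]{R1922}
J.~F. Ritt, \emph{Periodic functions with a multiplication theorem}, Trans. Amer. Math. Soc. \textbf{23} (1922), 16--25.

\bibitem[SBL26]{SBL2026}
\emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, preprint, arXiv:2612.13015.

\bibitem[Sil07]{S2007}
Joseph~H. Silverman, \emph{The arithmetic of dynamical systems}, Graduate Texts in Mathematics, vol. 241, Springer, 2007.

\bibitem[Zha26]{Z2026}
Geng-Rui Zhang, \emph{Multiplier lengths of rational maps and finitely generated fields}, arXiv:2612.16712.

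\end{thebibliography}

\end{document}
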